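\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed,mathrsfs,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Step}[Def]{Step}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ssp}[2]{{\prec}#1\,|\,#2{\succ}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
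\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\Hess}{Hess}

\title[Local Algebras in Globally Hyperbolic Spacetimes]{Local Algebras for Causal Fermion Systems \\ in Globally Hyperbolic Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local algebras of Finster and Oppio are studied for Hadamard Dirac seas of positive mass in arbitrary four-dimensional globally hyperbolic spacetimes with an external electromagnetic potential. Their light cone theorem is extended to this setting, caustics included, and its bounds are replaced by sharp asymptotics. The algebras are shown to consist of compact operators, and their uniform closures are determined. It is proven that a single local algebra, regarded as an abstract normed $^*$-algebra, determines its spacetime region up to isometry, provided that no pencil of light rays emitted in the region is focused perfectly within it. An example shows that this assumption cannot be dropped.
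\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the theory of causal fermion systems (see the textbook~\cite{cfs}), a spacetime point~$x$ is represented by an operator~$F^\eps(x)$ of finite rank on a Hilbert space~$\scH$ of Dirac solutions, where~$\eps$ is a regularization length. Finster and Oppio~\cite{FO} smeared these operators with test functions~$f$. As $\eps\searrow0$, the smeared operators converge to the operators~$A_f$ given by
\begin{equation}\label{Af}
\la u|A_f v\ra=-\int_M f\,\ssp{u}{v}\,d\mu\qquad(u,v\in\scH).
\end{equation}
Those with $f\in C_0^\infty(\Omega)$ generate the \emph{local algebra}~$\A_\Omega$ of the open set~$\Omega$ (denoted by~$\A^\circ_\Omega$ in~\cite{FO}).

For the Dirac sea vacuum in Minkowski space, it is proven in~\cite[Section~5]{FO} that~$\A_\Omega$ is irreducible and that it detects the null cone~$L_x$ of a given point~$x$. The detection uses vectors~$u^\eps_{x,\chi}$ which span the image of~$F^\eps(x)$, and the two quantities
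\begin{equation}\label{quant}
\la u^\eps_{x,\chi}|A\,u^\eps_{x,\chi'}\ra
\qquad\text{and}\qquad
q_\eps(A):=\frac{\|[A,F^\eps(x)]\|}{\|F^\eps(x)\|}\:.
\end{equation}
If~$\Omega$ misses~$L_x$, they are $O(1)$ and $O(\eps^{3/2})$ for all $A\in\A_\Omega$. Otherwise their moduli are at least $c\,\eps^{-2}$ and $c\,\eps$ for suitable $A,\chi,\chi'$. It is left open whether the~$A_f$ are compact and whether the uniform closure of~$\A_\Omega$ contains the identity \cite[Remark~5.6]{FO}. The authors also ask for an extension to curved spacetimes, and whether the algebras encode geometry beyond the causal structure~\cite[Section~6]{FO}.

We answer these questions. Our setting is an arbitrary four-dimensional globally hyperbolic spin manifold~$(M,g)$ with a smooth electromagnetic potential, a mass $m>0$ and a Hadamard Dirac sea. The results are as follows.
\begin{itemize}[leftmargin=2.5em]
\item[(i)] The light cone theorem holds in this generality, with~$L_x$ the union of all null geodesics through~$x$, continued through caustics. The matrix elements multiplied by~$\eps^2$ converge to an explicit integral over light rays, and $q_\eps(A)=O(\eps)$ for every~$A$. Away from the cone, the matrix elements and $\eps^{-3/2}q_\eps(A)$ converge. All the exponents are optimal (Theorem~\ref{thmcone}).
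\item[(ii)] Every element of the uniform closure of~$\A_\Omega$ is compact. For connected~$\Omega$, this closure is the algebra of all compact operators on an infinite-dimensional subspace (Theorem~\ref{thmclosure}). As a $C^*$-algebra it thus carries no geometric information.
\item[(iii)] The uncompleted algebra, in contrast, determines the metric. Call~$\Omega$ \emph{non-focusing} if no open set of light rays through one point of~$\Omega$ passes through a second point of~$\Omega$. If~$\Omega$ and~$\Omega'$ are non-focusing regions of two spacetimes, then every isometric $^*$-isomorphism $\A_\Omega\to\A_{\Omega'}$ induces a diffeomorphism $\phi:\Omega\to\Omega'$ with
\[ m'^2\,\phi^*g'=m^2g \]
(Theorem~\ref{thmmain}). No regularization, test vectors or distinguished generators are part of the data.
\item[(iv)] Statement~(iii) is false without the non-focusing assumption. In a suitable closed Friedmann-Robertson-Walker universe, a region of finite volume and a region of infinite volume have the same local algebra (Theorem~\ref{thmexample}).
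\end{itemize}
Our main result is~(iii). Its assumption holds for all small regions of any spacetime, and for all regions of real analytic spacetimes with non-compact Cauchy surfaces. In the Minkowski vacuum it shows that two connected regions have isometrically isomorphic algebras if and only if they differ by an orthochronous Poincar\'e transformation.

The starting point is that~$A_f$ is, up to a negligible error, a pseudodifferential operator of order~$-1$. Its symbol is a $2\times2$ matrix which contains both the light ray transform of~$mf$ and that of the transverse gradient of~$f$. The first part determines the conformal structure, and comparing the two parts fixes the scale.

The operator~$A_f$ is a smeared version of the fermionic signature operator~\cite{FR}; smeared versions also appear in~\cite{FL}. In two dimensions, Finster and M\"uller~\cite{FM} recover a domain from its signature operator realized on a given Cauchy surface. For causal fermion systems in curved spacetimes see~\cite{FF}; the passage from isometries to unitary symmetries, opposite in direction to~(iii), is treated in~\cite{FPY}. Our proof of~(iii) borrows three ideas. Duistermaat and Singer~\cite{DS} obtained canonical transformations from order-preserving isomorphisms of full pseudodifferential algebras. Low~\cite{Low} and Bautista, Ibort and Lafuente~\cite{BIL} recovered the conformal structure from the skies in the space of light rays. The relation between spacelike covectors and the light ray transform is analyzed in~\cite{LOSU}. We do not need injectivity of this transform.

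Section~\ref{secprelim} fixes the setting and recalls the microlocal tools. In Section~\ref{secsymbol} we compute the symbols and the uniform closures. Sections~\ref{seccone} and~\ref{secmetric} treat the light cone and the metric, and Section~\ref{secoutlook} lists what remains open. The longer proofs are deferred to the appendices.

\section{Preliminaries}\label{secprelim}

\subsection{The Dirac Equation}
Let $(M,g)$ be a smooth, connected, four-dimensional globally hyperbolic spin manifold of signature $(+,-,-,-)$ with volume measure~$\mu$. By~\cite{BS} we can write $M=\R\times\Sigma$ and $g=\ell^2dt^2-g_t$, where the slices are Cauchy surfaces. We identify~$\Sigma$ with the slice $t=0$. By shifting~$t$, it can be made to pass through any given point. The future unit normal is denoted by~$n$.

The spinor bundle~$SM$ carries the indefinite spin scalar product $\ssp{\cdot}{\cdot}$, which is antilinear in its first argument. Clifford multiplication $\slashed{X}=X_j\Gamma^j$ is symmetric for this product, and $\slashed{X}^2=g(X,X)$. The product $\chi^\dagger\chi':=\ssp{\chi}{\slashed{n}\chi'}$ is positive definite. Let~$\nabla$ be the spin connection coupled to a smooth real electromagnetic potential, and let $m>0$. The solutions of
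\[ (i\slashed{\nabla}-m)u=0 \]
with square integrable Cauchy data form the Hilbert space $\scH_m\simeq L^2(\Sigma)$, with scalar product $\la u|v\ra=\int_\Sigma u^\dagger v$. For compact $K\subset M$, the restriction map $\scH_m\to L^2(K)$ is bounded.

\subsection{The Space of Light Rays}
We recall some standard facts (see~\cite{Low,BIL}). Let~$\cN$ be the set of inextendible future-directed null geodesics~$\gamma(s)$, with the affine parameter fixed up to translation. Each is a closed embedded curve, and $\gamma\mapsto g(\dot\gamma,\cdot)|_{T\Sigma}$ identifies~$\cN$ with the symplectic cone $T^*\Sigma\setminus0$. Tangent vectors of~$\cN$ are Jacobi fields~$J$ with $g(J',\dot\gamma)=0$, modulo constant multiples of~$\dot\gamma$. The canonical one-form is $\vartheta(J)=g(\dot\gamma,J)$.

The quotient $\cP=\cN/\R_+$ is a five-dimensional contact manifold. Its contact hyperplane $\ker\vartheta$ consists of the Jacobi fields with values in $\dot\gamma^\perp/\R\dot\gamma$, with the Wronskian as symplectic form. The \emph{sky} $\Lambda_x\subset\cP$ is the set of rays through~$x$. It is an embedded Legendrian two-sphere, and~$T_\gamma\Lambda_x$ consists of the Jacobi fields which vanish at~$x$ modulo~$\dot\gamma$. The \emph{null cone}~$L_x\subset M$ is the union of the rays through~$x$. We write~$\cN_K$ and~$\cP_K$ for the rays which meet a set~$K$. If~$K$ is compact, so is~$\cP_K$.

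Along $\gamma\in\cN$, choose parallel orthonormal spacelike fields $e_1,e_2\perp\dot\gamma$. For $f\in C_0^\infty(M)$ we set
\[ \sL f(\gamma)=\int_\gamma f\,ds\:,\qquad \sD_\alpha f(\gamma)=\int_\gamma df(e_\alpha)\,ds\:,\qquad \sD f=(\sD_1f,\sD_2f)\:. \]
These functions are homogeneous of degree~$-1$ on~$\cN$. Let~$E_\gamma$ be the two-dimensional space of parallel spinor fields along~$\gamma$ which are annihilated by Clifford multiplication with~$\dot\gamma$. Its scalar product $a^\dagger b/g(n,\dot\gamma)$ is constant along~$\gamma$. The maps $\tau_\alpha:=-i\slashed{e}_\alpha$ are anticommuting selfadjoint involutions of~$E_\gamma$.

\subsection{Hadamard Dirac Seas}
Let~$\mathcal V^-$ be the set of covectors $g(k,\cdot)$ with~$k$ null and future-directed, and let $\mathcal V^+=-\mathcal V^-$.

\begin{Def}
A closed subspace $\scH\subset\scH_m$ is a {\bf Hadamard Dirac sea} if the wave front set of every $u\in\scH$ lies in~$\mathcal V^-$ and that of every $u\in\scH^\perp$ lies in~$\mathcal V^+$. We denote the orthogonal projection onto~$\scH$ by~$\Pi$.
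\end{Def}
\noindent The condition holds whenever~$\Pi$ defines a Hadamard state~\cite{Ho,GS}, and in particular for the Minkowski vacuum of~\cite{FO}. From now on such a subspace is fixed.

Write the Dirac equation as $i\partial_tu=H(t)u$, with unitary propagator~$U(t)$ on~$L^2(\Sigma)$. The principal symbol of~$H$ is linear in~$\xi$, anticommutes with~$\slashed n$ and has the double eigenvalues~$\pm\omega\ne0$. Its eigenprojections~$p_\pm$ therefore satisfy
\begin{equation}\label{pprop}
p_\pm\,\slashed n\,p_\pm=0\:,\qquad p_-(y,-\xi)=p_+(y,\xi)\:.
\end{equation}
The range of $p_-(y,\xi)$ is~$E_\gamma$, where~$\gamma$ is the ray corresponding to $(y,\xi)$. We identify symbols $b=p_-bp_-$ with sections of $\mathrm{End}(E)$ over~$\cN$.

Let~$\Psi_c^{-r}$ denote the classical pseudodifferential operators of order~$-r$ on~$\Sigma$ with compactly supported kernel, and let~$\equiv$ mean equality modulo smooth kernels. We use the following standard results (see \cite[Chapters~VIII and~IX]{Ta}, and \cite{GS,CM,Ho,BG} for the Dirac and matrix cases). They are local by finite propagation speed.
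\begin{itemize}[leftmargin=3em]
\item[(M1)] There are smooth families~$P_\pm(t)$ of properly supported, formally selfadjoint classical operators with principal symbols~$p_\pm$ such that $P_++P_-=1$, $P_+P_-\equiv0$ and $\partial_tP_\pm+i[H,P_\pm]\equiv0$.
\item[(M2)] A solution has its wave front set in~$\mathcal V^\mp$ if and only if $P_\pm(0)\,u|_\Sigma$ is smooth. Its singularities lie on light rays through singularities of~$u|_\Sigma$.
\item[(M3)] (Egorov's theorem) If~$B(t)$ is a smooth family in~$\Psi_c^{-r}$, then so is $U^*P_\pm BP_\pm U$. Its microsupport and principal symbol arise from those of $P_\pm BP_\pm$ by parallel transport along light rays.
\end{itemize}

Let~$\mathscr R$ be the ideal of compact operators on~$L^2(\Sigma)$ with rapidly decreasing singular values. By~(M2) and the closed graph theorem, $\Pi-P_-=P_+\Pi-P_-(1-\Pi)$ maps $L^2(\Sigma)$ continuously into $C^\infty(\Sigma)$. For real $\theta\in C_0^\infty(\Sigma)$, duality and interpolation then show that $\theta(\Pi-P_-)\theta$ maps~$H^{-s}$ to~$H^s$ for all~$s$. Hence
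\begin{equation}\label{PiP}
\Pi\equiv P_-\qquad\text{and}\qquad\theta\,(\Pi-P_-)\in\mathscr R\:.
\end{equation}

We also need the Weyl law of Birman and Solomyak~\cite{BiSo} (see also~\cite{Po}). If $B\in\Psi_c^{-r}$ with $r>0$ is selfadjoint with principal symbol~$b$, then the moduli~$\lambda_j^\pm$ of its positive and negative eigenvalues, in decreasing order, satisfy
\begin{equation}\label{weyl}
\lim_{j\to\infty}j^{r/3}\lambda_j^\pm=\bigg(\frac1{3(2\pi)^3}\int_{S^*\Sigma}\tr\,(b_\pm)^{3/r}\bigg)^{r/3}.
\end{equation}
Here~$b_\pm$ are the positive and negative parts of~$b$. The version for closed manifolds applies because the kernel has compact support. By the min-max principle, \eqref{weyl} is unchanged by selfadjoint perturbations in~$\mathscr R$. In particular, every operator in $\Psi_c^{-r}+\mathscr R$ has a well-defined principal symbol, which we denote by~$\sym_r$.

\subsection{Regularization}
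Let $x\in\Sigma$. On a small closed ball $O\subset\Sigma$ choose coordinates~$y$ centered at~$x$ in which the volume measure is~$d^3y$, and a spinor frame which is orthonormal for~$\chi^\dagger\chi'$.

\begin{Def}\label{defreg}
A {\bf regularization at~$x$} is a family of linear maps $\mathfrak R_\eps:\scH\to S_xM$ of the form
\[ \mathfrak R_\eps u=\eps^{-3}\int_O\rho_\eps(y/\eps)\,u(y)\,d^3y+\mathfrak r_\eps u\:,\qquad\|\mathfrak r_\eps\|\to0\:. \]
Here the measurable matrix functions~$\rho_\eps$ satisfy $|\rho_\eps(y)|\le C(1+|y|)^{-4}$ and converge pointwise to a real scalar function~$\rho$ with $\int\rho=1$.
\end{Def}

This includes mollification on~$\Sigma$ as well as the $i\eps$-regularization of~\cite{FO}. Indeed, $e^{-\eps\sqrt{\xi^2+m^2}}-e^{-\eps|\xi|}$ has $L^2$-norm $O(\eps^{1/2})$, the function $e^{-|\xi|}$ is the Fourier transform of $\rho(y)=\pi^{-2}(1+|y|^2)^{-2}$, and the tail outside~$O$ contributes~$O(\eps)$. With $J_\eps:=\mathfrak R_\eps^*$ and the normalization of~\cite{FO}, we set
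\[ F^\eps(x)=-J_\eps\,\slashed n\,J_\eps^*\:,\qquad u^\eps_{x,\chi}=-\frac1{2\pi}\,J_\eps\,\slashed n\chi\:. \]
Thus $\la u|F^\eps(x)v\ra=-\ssp{\mathfrak R_\eps u}{\mathfrak R_\eps v}$.

\section{The Local Algebras}\label{secsymbol}

\subsection{The Symbol of the Smeared Operators}
For $f\in C_0^\infty(M)$, the right side of~\eqref{Af} defines a bounded operator~$T_f$ on all of~$\scH_m$. We have $A_f=\Pi T_f\Pi$, where operators on~$\scH$ are extended by zero on~$\scH^\perp$.

\begin{Def}
The {\bf local algebra}~$\A_\Omega$ of an open set $\Omega\subset M$ is the linear span of the monomials $A_{f_1}\cdots A_{f_p}$ with $p\ge1$ and $f_i\in C_0^\infty(\Omega)$, endowed with the operator norm.
\end{Def}

\begin{Thm}\label{thmsymbol}
The operator~$T_f$ belongs to~$\Psi_c^{-1}$. The microsupport of $P_-T_fP_-$ lies in~$\cN_{\supp f}$, and its principal symbol is
\begin{equation}\label{sigmaf}
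\sigma_f=m\,\sL f+\frac12\big(\sD_1f\;\tau_1+\sD_2f\;\tau_2\big)\:.
\end{equation}
\end{Thm}
\noindent We prove this in Appendix~\ref{apptech}.

By~\eqref{PiP} we have $A_f-P_-T_fP_-\in\mathscr R$. The local algebra is therefore filtered by the spaces
\[ \A_\Omega^{[r]}:=\A_\Omega\cap\big(\Psi_c^{-r}+\mathscr R\big)\:,\qquad r=1,2,\ldots\:, \]
with $\A^{[1]}_\Omega=\A_\Omega$. For $A\in\A_\Omega^{[r]}$, the symbol $\sym_r(A)$ is a section of~$\mathrm{End}(E)$ which is supported in~$\cN_K$ for some compact $K\subset\Omega$. It vanishes exactly if $A\in\A_\Omega^{[r+1]}$. If~$A$ equals~$A_f$ plus monomials of degree at least two, then $\sym_1(A)=\sigma_f$.

\begin{Lemma}\label{lemmarich}
Let~$f$ range over $C_0^\infty(\Omega,\R)$, and let $\gamma\in\cN_\Omega$. Then $(\sL f,\sD f)(\gamma)$ takes every value in~$\R^3$. The functions~$\sL f$ separate the points of~$\cN_\Omega$, and their differentials span~$T^*_\gamma\cN$.
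\end{Lemma}
\begin{proof}
On a short segment of~$\gamma$ in~$\Omega$, the values and the transversal first derivatives of~$f$ can be prescribed as arbitrary test functions, with~$f$ vanishing near the rest of~$\gamma$. This gives the first claim. The measure $f\mapsto\sL f(\gamma)$ determines the ray and the scale of its parameter, which gives the second. Finally, suppose that $d\sL f(J)=\int df(J)\,ds$ vanishes for all~$f$. Then~$J$ is tangent to the segment, so $J=(a+bs)\dot\gamma$. Now $d\sL f(J)=-b\,\sL f$ forces $b=0$, which means that~$J$ is the zero tangent vector.
\end{proof}

\subsection{The Uniform Closure}
Let~$\scH_\Omega$ be the orthogonal complement in~$\scH$ of the solutions in~$\scH$ which vanish on~$\Omega$. Clearly~$\A_\Omega$ acts as zero on~$\scH_\Omega^\perp$.

\begin{Thm}\label{thmclosure}
Every element of the uniform closure~$\overline{\A_\Omega}$ is compact, so the identity of~$\scH$ is not in~$\overline{\A_\Omega}$. If~$\Omega$ is non-empty and connected, then~$\scH_\Omega$ is infinite-dimensional and
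\[ \overline{\A_\Omega}=K(\scH_\Omega)\:, \]
the algebra of all compact operators on~$\scH_\Omega$.
\end{Thm}
\noindent This is also proven in Appendix~\ref{apptech}. In the Minkowski vacuum one has $\scH_\Omega=\scH$ by \cite[Proposition~4.1]{FO}. There, all non-empty open sets have the same closure~$K(\scH)$.

\section{Detecting the Light Cone}\label{seccone}

Fix $x\in\Sigma$ and a regularization at~$x$, and recall the quantities~\eqref{quant}. We write $\hat\rho(\xi)=\int\rho(y)e^{-iy\xi}d^3y$.

\begin{Thm}\label{thmcone}
Let $\Omega\subset M$ be open and $A\in\A_\Omega$. Denote the restriction of $\sym_1(A)$ to $T_x^*\Sigma$ by~$\sigma$.
\begin{itemize}[leftmargin=2.5em]
\item[\rm(i)] In all cases $q_\eps(A)=O(\eps)$ and
\begin{equation}\label{limit}
\lim_{\eps\searrow0}\eps^2\,\la u^\eps_{x,\chi}|A\,u^\eps_{x,\chi'}\ra=\frac1{(2\pi)^5}\int_{\R^3}|\hat\rho(\xi)|^2\,\ssp{\chi}{\sigma(\xi)\,\slashed n\chi'}\,d^3\xi\:.
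\end{equation}
If $\sigma\ne0$, then $\liminf_{\eps\searrow0}q_\eps(A)/\eps>0$.
\item[\rm(ii)] Suppose that~$\Omega$ meets~$L_x$. Let $A=A_f$, where $f\ge0$ does not vanish identically on~$L_x$. Then $\sigma\ne0$, and~\eqref{limit} is non-zero for some $\chi=\chi'$.
\item[\rm(iii)] Suppose that~$\Omega$ does not meet~$L_x$. Then~$u^\eps_{x,\chi}$ converges in $L^2_{\rm loc}(\Omega)$ to a limit $P(\cdot,x)\chi$. Both $\la u^\eps_{x,\chi}|Au^\eps_{x,\chi'}\ra$ and $\eps^{-3/2}q_\eps(A)$ have finite limits. The second limit is positive for some $A\in\A_\Omega$ unless $P(\cdot,x)$ vanishes on all of~$\Omega$.
\end{itemize}
\end{Thm}
\noindent In the Minkowski vacuum, the Bessel function formulas in~\cite[Section~2.4]{FO} show that $P(\cdot,x)$ vanishes on no open set.

\begin{proof}
For $h\in(L^1\cap L^2)(\R^3,\C^4)$ put $w_h^\eps(y)=\eps^{-3}1_O(y)\,h(y/\eps)$. For $r\in\{0,1,2\}$, the function $|\xi|^{-r}$ is locally integrable, and scaling gives
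\[ \|w_h^\eps\|_{H^{-r/2}}\le C\,\eps^{(r-3)/2}\big(\|h\|_{L^1}+\|h\|_{L^2}\big)\:. \]
If $B\in\Psi_c^{-r}$ has principal symbol~$b$, then
\begin{equation}\label{scaling}
\eps^{3-r}\la w_h^\eps|Bw_{h'}^\eps\ra\longrightarrow\frac1{(2\pi)^3}\int\hat h(\xi)^\dagger\,b(x,\xi)\,\hat h'(\xi)\,d^3\xi\:.
\end{equation}
For $h,h'\in C_0^\infty$ this follows by rescaling~$y$ and~$\xi$ and using dominated convergence. By the preceding bound it extends to all $h,h'$, and also to families which converge in $L^1\cap L^2$.

By Definition~\ref{defreg}, $J_\eps\chi=\Pi w^\eps_{h_\eps}+o(1)$ in norm, where $h_\eps=\rho_\eps^\dagger\chi\to\rho\chi$ in $L^1\cap L^2$. By~\eqref{PiP}, the operators $\Pi$, $A$ and~$A^*A$, cut off near~$O$, are pseudodifferential of orders $0$, $-1$ and~$-2$. We apply~\eqref{scaling} to them. In particular, $A\Pi w_{h_\eps}^\eps$ and $A^*\Pi w_{h_\eps}^\eps$ are $O(\eps^{-1/2})$, so the term~$o(1)$ does not affect the limits.

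Put $c=\frac12\|\rho\|_{L^2}^2$ and $V_\eps=c^{-1/2}\eps^{3/2}J_\eps$. Define $V_0:\C^4\to L^2(\R^3,\C^4)$ by
\[ V_0\chi=\big((2\pi)^3c\big)^{-1/2}\,\hat\rho\;p_-(x,\cdot)\chi\:. \]
This is an isometry by~\eqref{pprop}, because $|\hat\rho|$ is even. We obtain
\begin{equation}\label{threelimits}
V_\eps^*V_\eps\to1\:,\qquad\eps^{-1}V_\eps^*AV_\eps\to V_0^*\sigma V_0\:,\qquad\eps^{-1}\|AV_\eps\chi\|\to\|\sigma V_0\chi\|\:.
\end{equation}
The second limit is~\eqref{limit}. The first shows that
\begin{equation}\label{qeps}
q_\eps(A)=(1+o(1))\,\big\|AV_\eps\,\slashed n\,V_\eps^*-V_\eps\,\slashed n\,(A^*V_\eps)^*\big\|\:,
\end{equation}
which is~$O(\eps)$ by the third.

For the lower bound, multiply the operator in~\eqref{qeps} from the right by~$V_\eps$ and from the left by the projection~$Q_\eps$ onto $(\ran V_\eps)^\perp$. This gives $q_\eps(A)\ge(1-o(1))\|Q_\eps AV_\eps\|$. By~\eqref{threelimits}, $\eps^{-1}\|Q_\eps AV_\eps\chi\|$ converges to the distance of $\sigma V_0\chi$ from $\ran V_0$. The functions in~$\ran V_0$ are bounded. If $\sigma\chi\ne0$, then $\sigma V_0\chi$ is unbounded, because $\hat\rho(0)=1$ and~$\sigma$ is homogeneous of degree~$-1$. So the distance is positive, and~(i) is proven.

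In~(ii), the matrix $\int|\hat\rho|^2\sigma$ has trace $2m\int|\hat\rho|^2\,\sL f(x,\cdot)>0$.

For~(iii), let $K\subset\Omega$ be compact. Choose a closed ball $O'\subset O$ around~$x$ such that no light ray meets both~$O'$ and~$K$. Let $w\in H^{-2}(\Sigma)$ be supported in~$O'$. By~\eqref{PiP}, the distribution~$\Pi w$ is smooth outside~$O'$, so by~(M2) the corresponding solution is smooth near~$K$. By the closed graph theorem, its restriction in~$L^2(K)$ depends continuously on~$w$. Now $1_{O'}w^\eps_{h_\eps}\to\delta_x\chi$ in~$H^{-2}$, and the rest of~$w^\eps_{h_\eps}$ is~$O(\eps)$ in~$L^2$. Hence~$J_\eps\chi$ converges in~$L^2(K)$.

By~\eqref{Af}, a suitable~$K$ satisfies $|\la u|Av\ra|\le C\|u\|_{L^2(K)}\|v\|_{L^2(K)}$. Therefore the matrix elements converge, and $AJ_\eps\to X$ and $A^*J_\eps\to X'$ in norm for some maps $X,X':\C^4\to\scH$. Since $V_\eps\to0$ weakly, $\ran V_\eps$ becomes orthogonal to the ranges of~$X$ and~$X'$. Thus~\eqref{qeps} yields
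\[ \lim_{\eps\searrow0}\eps^{-3/2}q_\eps(A)=c^{-1/2}\max\big(\|X\|,\|X'\|\big)\:. \]
If this vanishes for all $A=A_f$, then $\ssp{u}{P(\cdot,x)\chi}=0$ on~$\Omega$ for all $u\in\scH$. The smooth elements of~$\scH$ span every fibre (Lemma~\ref{lemmajets}), so $P(\cdot,x)=0$ on~$\Omega$.
\end{proof}

\section{Detecting the Metric}\label{secmetric}

\subsection{The Reconstruction Theorem}
Theorem~\ref{thmcone} probes the algebra with vectors attached to a known spacetime point. We now discard all such data and keep only the normed $^*$-algebra.

\begin{Def}
An open set $\Omega\subset M$ is {\bf non-focusing} if for all $x\ne y$ in~$\Omega$, the set $\Lambda_x\cap\Lambda_y$ has empty interior in~$\Lambda_x$.
\end{Def}
\noindent Conjugate points and caustics are allowed. Only the action of a perfect lens is excluded.

\begin{Prp}
Every point of~$M$ has a non-focusing neighborhood. If $(M,g)$ is real analytic and~$\Sigma$ is not compact, then every open set is non-focusing.
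\end{Prp}
\begin{proof}
Two points of a causally convex subset of a convex normal neighborhood lie on at most one common ray. This gives the first claim. In the analytic case, skies are compact connected analytic surfaces, so two skies which share an open subset coincide. We now use the usual argument against refocusing (see~\cite{Low}). If $\Lambda_x=\Lambda_y$ with $y\ne x$ in the future of~$x$, then every ray from~$x$ enters~$I^+(x)$ after passing~$y$. Thus the achronal topological hypersurface $\partial J^+(x)$ is compact. Its projection to~$\Sigma$ is open and compact, so~$\Sigma$ is compact.
\end{proof}

In the next theorem, primes refer to a second spacetime with its own mass, potential and Hadamard Dirac sea.

\begin{Thm}\label{thmmain}
Let $\Omega\subset M$ and $\Omega'\subset M'$ be non-focusing, and let $\Phi:\A_\Omega\to\A_{\Omega'}$ be an isometric $^*$-isomorphism. Then there is a diffeomorphism $\phi:\Omega\to\Omega'$ which preserves the time orientation and satisfies
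\[ m'^2\,\phi^*g'=m^2g\:. \]
Two points of~$\Omega$ lie on a common light ray of~$M$ if and only if their images lie on a common light ray of~$M'$.

More precisely, there is a homogeneous symplectomorphism $\kappa:\cN_\Omega\to\cN'_{\Omega'}$ with $\kappa(\Lambda_x)=\Lambda'_{\phi(x)}$. It satisfies $m'\,\sL'f'\circ\kappa=m\,\sL f$ for all real test functions with $\sym_1\Phi(A_f)=\sigma_{f'}$.
\end{Thm}

The proof occupies Appendix~\ref{appmain}. The norm determines the eigenvalues, and by the Weyl law these determine the order filtration. The scalar symbols then give~$\kappa$. Next we use that oscillatory functions localized at two rays through~$x$ can be made to cancel under the transpose of~$\sL$. This cancellation is preserved by~$\Phi$, which forces~$\kappa$ to map skies to skies. A similar cancellation between the two terms of~\eqref{sigmaf} gives the conformal factor.

\begin{Corollary}
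\begin{itemize}[leftmargin=2.5em]
\item[]
\item[\rm(i)] In the Minkowski vacuum, the local algebras of two connected open sets are isometrically $^*$-isomorphic if and only if an orthochronous Poincar\'e transformation maps one set onto the other.
\item[\rm(ii)] If $\Omega_1\cup\Omega_2\subset M$ is non-focusing, then $\A_{\Omega_1}\subset\A_{\Omega_2}$ if and only if $\Omega_1\subset\Omega_2$.
\end{itemize}
\end{Corollary}
\begin{proof}
An isometry between connected open subsets of Minkowski space is the restriction of a Poincar\'e transformation. Conversely, the orthochronous transformations are implemented by unitary operators on~$\scH$ which map~$A_f$ to~$A_{f\circ\phi^{-1}}$. This proves~(i).

For~(ii), suppose that $\A_{\Omega_1}\subset\A_{\Omega_2}$. By a partition of unity, the identity is an isomorphism $\A_{\Omega_2}\to\A_{\Omega_1\cup\Omega_2}$. Then $\sL f\circ\kappa=\sL f$ for all $f\in C_0^\infty(\Omega_2)$, so $\kappa(\gamma)=\gamma$ by Lemma~\ref{lemmarich}. Hence $\phi(x)=x$, and~$\phi$ is onto $\Omega_1\cup\Omega_2$. The converse is obvious.
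\end{proof}

\subsection{Why is Perfect Focusing Excluded?}
One would like Theorem~\ref{thmmain} to hold for all open sets. It does not.

\begin{Thm}\label{thmexample}
There is a smooth function $R>0$ on~$\R$, equal to one outside~$[-2,0]$, with the following property. Consider
\[ M=\R\times S^3\:,\qquad g=R(t)^2\,(dt^2-g_{S^3})\:,\qquad m=1\:, \]
without electromagnetic potential. Let~$\scH$ be the Hadamard Dirac sea of all solutions which have negative energy in the static region $t>0$. Then for some $T>0$,
\[ \A_{(-T,7)\times S^3}=\A_{(-T,\infty)\times S^3}\:. \]
\end{Thm}
\noindent The first region has finite volume and the second does not. In this spacetime all rays from a point meet again after the time~$\pi$. The function~$R$ is constructed in Appendix~\ref{appexample} so that the static time evolution over~$2\pi$ differs from a multiple of the identity by an element of the smaller algebra.

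\section{Conclusions and Outlook}\label{secoutlook}
The local algebras detect the light cone in every globally hyperbolic spacetime, with the same powers of~$\eps$ as in Minkowski space. They also contain much more than the causal structure. In the absence of perfect focusing, one normed algebra determines its region together with the metric in units of the Compton length, and hence the curvature. Since small regions are always non-focusing, the metric can be recovered locally in every spacetime. This information is lost in the uniform closure.

We have not decided whether the normed algebra also determines the electromagnetic field strength or the particle content, neither of which enters the principal symbol. We also do not know whether it suffices in Theorem~\ref{thmmain} that distinct points have distinct skies. Finally, our proofs use that the mass is positive.

\appendix
\section{Technical Proofs}\label{apptech}

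\begin{proof}[Proof of Theorem~\ref{thmsymbol}]
We first determine the order. By definition,
\[ T_f=-\int U(t)^*\,f\ell\,\slashed n\;U(t)\,dt\:, \]
and its kernel has compact support by finite propagation speed. Insert $1=P_++P_-$ on both sides of $f\ell\slashed n$. By~\eqref{pprop}, the diagonal blocks have order~$-1$. By~(M3) they contribute operators in~$\Psi_c^{-1}$, with the stated microsupport.

To treat the other blocks, put $\delta B=\partial_tB+i[H,B]$. Then $\int U^*(\delta B)U\,dt=0$ for families~$B$ with compact support in time. Let $B\equiv P_+BP_-$ have order~$r$ and principal symbol~$b$. Choose $B_1\equiv P_+B_1P_-$ with principal symbol $b/(2i\omega)$. By~(M1), $B-\delta B_1$ has the same block form and order $r-1$. Iterating, we see that $\int U^*BU\,dt$ is smoothing. The same holds for the opposite block. Hence $T_f\in\Psi_c^{-1}$.

We now compute the symbol. By a partition of unity and~(M3), we may assume that~$f$ is supported in a small neighborhood of a point of~$\Sigma$. There we can solve the eikonal equation $g(dS,dS)=0$ for all non-zero linear initial data in a chart, with $k:=\operatorname{grad}S$ future-directed. The WKB construction gives solutions $u=e^{iS/h}a_h$ with $a_h\sim a+ha_1+\cdots$ as $h\searrow0$, where
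\begin{equation}\label{wkb}
\slashed k\,a_h=h\,(i\slashed\nabla-m)a_h+O(h^\infty)\:,\qquad\slashed ka=0\:,\qquad2\nabla_ka+(\dvg k)\,a=0\:.
\end{equation}
The initial value~$a|_\Sigma$ is an arbitrary section of $\ker\slashed k$ with small support. Let $v=e^{iS/h}b_h$ be a second such solution.

Choose a null vector field~$N$ with $g(N,k)=1$, $\nabla_kN=0$ and $N\perp e_1,e_2$. From $\slashed N\slashed k+\slashed k\slashed N=2$ and~\eqref{wkb} we get
\begin{equation}\label{bilinear}
\begin{split}
2\ssp uv&=h\big(Z-2m\ssp a{\slashed Nb}\big)+O(h^2)\:,\\
Z&:=i\ssp a{\slashed N\slashed\nabla b}-i\ssp{\slashed\nabla a}{\slashed Nb}\:.
\end{split}
\end{equation}
The spin scalar product vanishes on $\ker\slashed k=\ran\slashed k$, and this space is invariant under~$\slashed X$ for $X\perp k$. Therefore $\Theta(X,Y):=i\ssp a{\slashed X\slashed Yb}$ is a two-form which vanishes on $k^\perp\times k^\perp$. Defining~$W$ by $g(W,\cdot)=\Theta(N,\cdot)$, we obtain
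\[ \Theta(X,Y)=g(k,X)\,g(W,Y)-g(W,X)\,g(k,Y)\:,\qquad W\perp k,N\:. \]
Differentiating $W^j=i\ssp a{\slashed N\Gamma^jb}$ and using $\slashed N\Gamma^j=2N^j-\Gamma^j\slashed N$ gives
\[ \dvg W=Z+2i\ssp{\nabla_Na}b+g^{jl}\,\Theta(\nabla_jN,\partial_l)\:. \]
The last term equals $g(k,\nabla_WN)-g(W,\nabla_kN)=-\Hess S(W,N)$. For the middle term we use $\ssp ab=0$ and $\slashed kb=0$ to find
\[ 2i\ssp{\nabla_Na}b=-i\ssp a{\slashed N\slashed k\,\nabla_Nb}=\Theta(N,\nabla_Nk)=\Hess S(N,W)\:. \]
Hence $Z=\dvg W$. Inserting this in~\eqref{bilinear} and integrating by parts yields
\begin{align*}
\la u|T_fv\ra&=h\int_M\Big(mf\,\ssp a{\slashed Nb}+\frac12\,df(W)\Big)d\mu+O(h^2)\\
&=h\int_M\ssp a{\slashed N\Big(mf+\frac12\sum_\alpha df(e_\alpha)\,\tau_\alpha\Big)b}\,d\mu+O(h^2)\:.
\end{align*}
Along the flow of~$k$ we have $d\mu=\mathfrak j\,g(k,n)|_\Sigma\,d\mu_\Sigma\,ds$, where $\partial_s\log\mathfrak j=\dvg k$ and $\mathfrak j|_\Sigma=1$. By~\eqref{wkb}, the fields $\mathfrak j^{1/2}a$ and $\mathfrak j^{1/2}b$ are parallel. Moreover, $g(k,n)\ssp{\cdot}{\slashed N\cdot}=\ssp{\cdot}{\slashed n\,\cdot}$ on $\ker\slashed k$. Thus
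\[ \la u|T_fv\ra=h\int_\Sigma a^\dagger\,\sigma_f(y,dS|_\Sigma)\,b\;d\mu_\Sigma+O(h^2)\:, \]
which identifies the principal symbol.
\end{proof}

For $\varphi\in C_0^\infty(M,SM)$, let $G\varphi\in\scH_m$ be defined by $\la G\varphi|u\ra=\int\ssp\varphi u\,d\mu$. Up to a constant, $G$ is the causal propagator, so~$G\varphi$ has smooth, compactly supported Cauchy data. By~\eqref{PiP}, the space
\[ \cD_\Omega:=\Pi\,G\,C_0^\infty(\Omega,SM) \]
consists of smooth solutions. It is dense in~$\scH_\Omega$.

\begin{Lemma}\label{lemmajets}
Let $x\in\Omega$. Every one-jet at~$x$ which satisfies the Dirac equation at~$x$ is the jet of an element of~$\cD_\Omega$.
\end{Lemma}
\begin{proof}
Let $x\in\Sigma$. The jets in question correspond bijectively to arbitrary one-jets along~$\Sigma$. If the claim fails, then~$\cD_\Omega$ is annihilated by a distribution $w\ne0$ on~$\Sigma$ which is supported at~$x$. Every solution~$v$ with data in $C_0^\infty(\Sigma\cap\Omega)$ equals~$G\varphi$ for $\varphi=(\slashed\nabla\theta)v$, where~$\theta(t)$ is a smooth step function. This~$\varphi$ is supported in~$\Omega$ if the step is steep enough. Hence $\Pi w=0$ near~$x$, and~$P_-w$ is smooth there. The leading homogeneous part~$q$ of the polynomial~$\hat w$ must therefore satisfy $p_-(x,\xi)q(\xi)=0$. Replacing~$\xi$ by~$-\xi$ and using~\eqref{pprop} gives $q=0$, a contradiction.
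\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmclosure}]
Compactness follows from Theorem~\ref{thmsymbol}. By~\eqref{weyl}, $A_f$ has infinite rank if $\sigma_f\ne0$. An irreducible $C^*$-algebra of compact operators contains all compact operators. So it remains to prove irreducibility on~$\scH_\Omega$ for connected~$\Omega$. We adapt the argument of~\cite[Appendix~C]{FO}, with Lemma~\ref{lemmajets} in place of the Fourier transform.

Let~$B$ be a selfadjoint operator on~$\scH_\Omega$ which commutes with~$\A_\Omega$. By Lemma~\ref{lemmajets}, every $\varphi\in C_0^\infty(\Omega,SM)$ is a finite sum $\sum f_iv_i$ with $f_i\in C_0^\infty(\Omega)$ and $v_i\in\cD_\Omega$. Then $\Pi G\varphi=-\sum A_{f_i}v_i$. Iterating, for every~$p$ each element of~$\cD_\Omega$ is a sum of monomials of degree~$p$ applied to vectors of~$\cD_\Omega$. Such monomials commute with~$B$ and map~$L^2$ into~$H^p_{\rm loc}$. Hence $B\cD_\Omega$ consists of smooth solutions.

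The relations $[B,A_f]=0$ say that $\ssp u{Bv}=\ssp{Bu}v$ on~$\Omega$ for $u,v\in\cD_\Omega$. Letting~$u$ run through local frames, we find a smooth endomorphism field~$Q$ with $Bv=Qv$ on~$\Omega$. In particular, $Qv$ solves the Dirac equation. Taking jets with $v(x)=0$ in Lemma~\ref{lemmajets}, we see that $\Gamma^jv_j=0$ implies $\Gamma^jQv_j=0$. Therefore $\Gamma^jQ=\tilde Q\Gamma^j$ for some~$\tilde Q$ and all~$j$. It follows that~$Q$ commutes with the even Clifford algebra, so that $Q=q_0+q_1\Gamma^5$ and $\tilde Q=q_0-q_1\Gamma^5$ with scalar functions $q_0,q_1$. The Dirac equation for~$Qv$ becomes
\[ i\slashed\nabla q_0+i(\slashed\nabla q_1)\,\Gamma^5-2mq_1\Gamma^5=0\:. \]
Thus $q_1=0$ and~$q_0$ is constant. The vector $Bv-q_0v\in\scH_\Omega$ vanishes on~$\Omega$ and is therefore zero. Hence $B=q_0$.
\end{proof}

\section{Proof of the Reconstruction Theorem}\label{appmain}
We prove Theorem~\ref{thmmain} in eight steps.

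\begin{Step}
The map~$\Phi$ sends $\A_\Omega^{[r]}$ onto $\A_{\Omega'}^{[r]}$ for every~$r$. The induced bijections $\sym_r(A)\mapsto\sym_r(\Phi A)$ preserve sums, products and adjoints, and they and their inverses preserve pointwise positivity.
\end{Step}
\begin{proof}
A $C^*$-algebra of compact operators is a direct sum of algebras $K(\scH_j)$, each acting with some multiplicity. By Theorem~\ref{thmclosure}, applied to the components of~$\Omega$, the algebra~$\overline{\A_\Omega}$ is generated by operators of rank one. So all multiplicities are one, and the minimal projections have rank one. The same holds for~$\Omega'$. The continuous extension of~$\Phi$ therefore preserves the rank of projections, and hence the non-zero eigenvalues of selfadjoint elements with their multiplicities.

Assume inductively that $\Phi\A^{[r]}_\Omega=\A^{[r]}_{\Omega'}$. For selfadjoint $A\in\A_\Omega^{[r]}$, the Weyl law~\eqref{weyl} shows that $\pm\sym_r(A)\ge0$ if and only if $\pm\sym_r(\Phi A)\ge0$. In particular the kernels of~$\sym_r$ correspond, which completes the induction.
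\end{proof}

We call $f\in C_0^\infty(\Omega,\R)$ and $f'\in C_0^\infty(\Omega',\R)$ \emph{partners} if $\sym_1\Phi(A_f)=\sigma_{f'}$. This relation is linear, and every~$f$ and every~$f'$ has a partner. Let~$\cZ_r$ be the space of real scalar functions among the symbols $\sym_r(A)$, $A\in\A_\Omega^{[r]}$.

\begin{Step}\label{stepscalar}
The map~$\Phi$ induces bijections $\cZ_r\to\cZ'_r$, $z\mapsto z'$, which preserve Poisson brackets. For every $\gamma\in\cN_\Omega$ there is $c\in\cZ_4$ with $c\ge0$ and $c(\gamma)=1$ such that $c\,\sL f\in\cZ_5$, $c\det\sigma_f\in\cZ_6$ and
\begin{equation}\label{cident}
(c\,m\sL f)'=c'\,m'\sL'f'\:,\qquad(c\det\sigma_f)'=c'\det\sigma_{f'}
\end{equation}
for all partners $f,f'$.
\end{Step}
\begin{proof}
By Lemma~\ref{lemmarich}, the matrices $\sigma_f(\gamma)$ generate $\mathrm{End}(E_\gamma)$. So a symbol is scalar if and only if it commutes with all~$\sigma_f$, and this property is preserved by~$\Phi$.

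An element~$A$ with symbol $z\in\cZ_r$ agrees modulo~$\mathscr R$ with an operator $B\equiv P_-BP_-$ in~$\Psi_c^{-r}$. Adding $P_+\mathrm{Op}(z)P_+$ to~$B$ gives an operator~$\tilde B$ whose principal symbol is~$z$ times the $4\times4$ identity. For two such elements, $[B_1,B_2]\equiv P_-[\tilde B_1,\tilde B_2]$. Hence $i[A_1,A_2]$ has the symbol $\{z_1,z_2\}\in\cZ_{r_1+r_2+1}$, and Poisson brackets are preserved.

By Lemma~\ref{lemmarich} we can choose real $f_1,f_2$ such that $C:=i[\sigma_{f_1},\sigma_{f_2}]$ satisfies $C(\gamma)^2=1$. This symbol is a real multiple of $i\tau_1\tau_2$. So $c:=C^2$ is a non-negative scalar, and~$C$ anticommutes with~$\tau_1$ and~$\tau_2$. Therefore
\[ C^2\sigma_f+C\sigma_fC=2c\,m\sL f\:,\qquad C\sigma_fC\sigma_f=c\det\sigma_f\:. \]
The same identities hold for the partners, which gives~\eqref{cident}.
\end{proof}

\begin{Step}\label{stepkappa}
There is a homogeneous symplectomorphism $\kappa:\cN_\Omega\to\cN'_{\Omega'}$ such that, for suitably matched smooth local frames $e_\alpha$ and~$e'_\alpha$, two functions are partners if and only if
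\begin{equation}\label{partners}
m'\,\sL'f'\circ\kappa=m\,\sL f\qquad\text{and}\qquad\sD'f'\circ\kappa=\sD f\:.
\end{equation}
\end{Step}
\begin{proof}
Fix~$\gamma$ and~$c$ as in Step~\ref{stepscalar}, and let~$I$ be the set of all $z\in\bigcup_r\cZ_r$ with $z(\gamma)=0$. We claim that the functions~$z'$ with $z\in I$ have a common zero~$\gamma'$ in $\supp c'$. This support is a non-empty subset of~$\cN'_{\Omega'}$ which is compact modulo scaling. So otherwise finitely many~$z_i'$ have no common zero in it. Choosing exponents for which all degrees agree, we get $c'^p\le\mathrm{const}\cdot\sum z_i'^{2p_i}$. Since positivity is preserved, the same inequality holds without primes. This is false at~$\gamma$, proving the claim.

For $z\in\cZ_{4p}$ we have $z-z(\gamma)c^p\in I$, so that $z'(\gamma')=z(\gamma)\,c'(\gamma')^p$. Some element of~$\cZ'_4$ is non-zero at~$\gamma'$, and thus $c'(\gamma')>0$. We rescale~$\gamma'$ so that $c'(\gamma')=1$. Then
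\begin{equation}\label{eval}
z'(\gamma')=z(\gamma)
\end{equation}
holds in all degrees divisible by four. Taking fourth powers, it also holds for all $z\ge0$. In particular it holds for $c\,\sL f\in\cZ_5$, where $f\ge0$ and $\sL f(\gamma)>0$. Multiplying by powers of this element, we obtain~\eqref{eval} for every~$z$.

Since $\det\sigma_f=(m\sL f)^2-\frac14|\sD f|^2$, the identities~\eqref{cident} now give
\[ m'\sL'f'(\gamma')=m\sL f(\gamma)\:,\qquad|\sD'f'(\gamma')|=|\sD f(\gamma)| \]
for all partners. By Lemma~\ref{lemmarich}, the first identity determines $\kappa(\gamma):=\gamma'$ uniquely. The map~$\kappa$ is homogeneous, and it is bijective by symmetry. It is a diffeomorphism because the light ray transforms provide local coordinates on both sides. The differentials of~$c$ and of the functions $c\,\sL f$ span~$T^*_\gamma\cN$, and their brackets are preserved. So~$\kappa$ is symplectic.

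Finally, the second identity and Lemma~\ref{lemmarich} show that $\sD f(\gamma)\mapsto\sD'f'(\gamma')$ is a well-defined orthogonal map of~$\R^2$. Evaluating it on two fixed functions shows that it is smooth in~$\gamma$. We absorb it into the frame~$e'_\alpha$ and obtain~\eqref{partners}. Conversely, \eqref{partners} determines~$\sigma_{f'}$ in terms of~$f$, so it implies that~$f$ and~$f'$ are partners.
\end{proof}

From now on we identify $\cN_\Omega$ with~$\cN'_{\Omega'}$ by~$\kappa$. This identification preserves~$\vartheta$. We fix a smooth normalization of the rays, i.e.\ a section of $\cN_\Omega\to\cP_\Omega$, and a smooth positive density on~$\cP_\Omega$. For test functions~$a$ and $b=(b_1,b_2)$ on~$\cP_\Omega$, Fubini's theorem on the bundle of null directions gives
\begin{gather}
\int_{\cP_\Omega}\big(a\,m\sL f+b\cdot\sD f\big)=\int_\Omega f\;Y(a,b)\,d\mu\:,\notag\\
Y(a,b)(y):=m\int_{\Lambda_y}a\,d\nu_y-\dvg\int_{\Lambda_y}\sum_\alpha b_\alpha e_\alpha\,d\nu_y\:,\label{Ydef}
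\end{gather}
with a smooth family of positive densities~$\nu_y$. In the same way we obtain a function $Y'(a,b)$ on~$\Omega'$. By~\eqref{partners},
\begin{equation}\label{YY}
\int_\Omega f\,Y(a,b)\,d\mu=\int_{\Omega'}f'\,Y'(a,b)\,d\mu'\qquad\text{for all partners } f,f'\:.
\end{equation}
A \emph{test family} is a pair $(a,b)$ which depends on a parameter $\lambda\ge1$, has support in a fixed compact set, and each of whose derivatives is polynomially bounded in~$\lambda$. We call a function \emph{negligible} on a set if it is $O(\lambda^{-\infty})$ uniformly on that set.

\begin{Step}\label{steptransfer}
For every compact $K\subset\Omega$ there is a compact $K'\subset\Omega'$ with the following property. If $Y'(a,b)$ is negligible on~$K'$ for a test family, then $Y(a,b)$ is negligible at every interior point of~$K$. The same holds with~$\Omega$ and~$\Omega'$ interchanged.
\end{Step}
\begin{proof}
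Let~$K'_j$ be a compact exhaustion of~$\Omega'$. By~\eqref{partners}, the pairs of partners with supports in~$K$ and~$K_j'$ form a closed subspace of the Fr\'echet space $C_K^\infty\times C^\infty_{K'_j}$. The projections of these subspaces cover~$C^\infty_K$, so by Baire's theorem one of them is not meagre. By the open mapping theorem this projection is surjective and open. Hence there are $K'$, $N$ and~$C$ such that every real $f\in C_K^\infty$ has a partner supported in~$K'$ with $\|f'\|_\infty\le C\|f\|_{C^N}$.

If~$Y'$ is negligible on~$K'$, then~\eqref{YY} gives $|\int fY\,d\mu|\le C_q\lambda^{-q}\|f\|_{C^N}$ for all~$q$. Also $\|Y\|_{C^1(K)}=O(\lambda^p)$ for some~$p$. Taking for~$f$ a mollifier of radius~$\lambda^{-r}$ at an interior point~$x$, we find
\[ |Y(x)|\le C\lambda^{p-r}+C_q'\lambda^{-q+r(N+4)}\:. \]
Choose first~$r$ and then~$q$ large.
\end{proof}

The next two steps concern a single spacetime. Let $\Lambda\subset\cP$ be a Legendrian surface and $\gamma\in\Lambda$. We call a point~$y$ on~$\gamma$ \emph{focal} for~$\Lambda$ if $T_\gamma\Lambda\cap T_\gamma\Lambda_y\ne0$, and \emph{totally focal} if these two planes coincide.

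\begin{Step}\label{stepfocal}
Let $K\subset M$ be compact. Every $\gamma\in\Lambda$ has only finitely many focal points in~$K$. If all rays in a non-empty open subset of~$\Lambda$ have a totally focal point in~$K$, then some non-empty open subset of~$\Lambda$ is contained in a single sky~$\Lambda_y$ with $y\in K$.
\end{Step}
\begin{proof}
Parametrize~$\Lambda$ locally by rays $\gamma_\theta(s)$ with $\theta\in\R^2$. Let $\sJ(\theta,s)$ be the matrix of the Jacobi fields $J_\alpha=\partial\gamma_\theta/\partial\theta_\alpha$ in the frame $e_1,e_2$. Focal points are zeros of $\det\sJ$, and totally focal points are zeros of~$\sJ$. Since~$\Lambda$ is Legendrian, $\sJ^T\partial_s\sJ$ is symmetric. Moreover, $\ker\sJ\cap\ker\partial_s\sJ=0$. So~$\partial_s\sJ$ maps $\ker\sJ$ isomorphically onto $(\ran\sJ)^\perp$, and $\det\sJ$ vanishes in~$s$ exactly to the order $\dim\ker\sJ$. The zeros are therefore isolated, which proves the first claim.

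For the second claim, let~$\theta$ range over a closed disc inside the given open set. The pairs $(\theta,s)$ with $\sJ=0$ and $\gamma_\theta(s)\in K$ form a compact set which projects onto the disc. At its points $\partial_s\sJ$ is invertible, so the set is a finite union of compact subsets of smooth graphs $s=s(\theta)$. One of these projects onto a set with interior. On this interior, $y(\theta):=\gamma_\theta(s(\theta))$ satisfies $\partial_\alpha y=c_\alpha k$ with $k=\dot\gamma_\theta(s(\theta))$ and scalar functions~$c_\alpha$. The symmetry $\nabla_1\partial_2y=\nabla_2\partial_1y$ gives $c_2\nabla_sJ_1=c_1\nabla_sJ_2$ modulo~$k$. Since $\partial_s\sJ$ is invertible, $c_1=c_2=0$. So~$y$ is locally constant.
\end{proof}

We call a point~$y$ on~$\gamma$ a \emph{vertex} of a covector $\eta\in T_\gamma^*\cP$ if~$\eta$ annihilates~$T_\gamma\Lambda_y$. Two Legendrian planes with trivial intersection span the contact hyperplane. This has the following consequence:
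\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] If~$\eta$ annihilates~$T_\gamma\Lambda$ and is not a multiple of~$\vartheta$, then all its vertices are focal for~$\Lambda$.
\end{itemize}
The covectors with vertex~$x$ are $\eta_\zeta(J)=\zeta(J(x))$, where $\zeta\in T_x^*M$ and $\zeta(\dot\gamma)=0$. The multiples of~$\vartheta$ correspond to the multiples of $g(\dot\gamma,\cdot)$, and all other such~$\zeta$ are spacelike.

Let~$x$ be an interior point of a compact set $K\subset\Omega$. We call $\gamma\in\Lambda_x$ \emph{$K$-good} if~$x$ is its only totally focal point for~$\Lambda_x$ in~$K$. We call a pair $(\gamma,\zeta)$ \emph{$K$-simple} if~$\zeta$ is spacelike, $\zeta(\dot\gamma)=0$, and~$x$ is the only vertex of~$\eta_\zeta$ in~$K$. We shall use two facts.
\begin{itemize}[leftmargin=2.5em]
\item[(a)] \emph{The $K$-good rays are dense in~$\Lambda_x$.} The focal points of~$\Lambda_x$ other than~$x$ avoid a fixed open neighborhood of~$x$. Apply Step~\ref{stepfocal} to~$K$ with this neighborhood removed, and use that~$\Omega$ is non-focusing.
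\item[(b)] \emph{For distinct $K$-good rays $\gamma_1,\gamma_2$, there is a covector~$\zeta$ such that both pairs $(\gamma_i,\zeta)$ are $K$-simple.} By~$(*)$ and Step~\ref{stepfocal}, the spacelike covectors which fail for~$\gamma_i$ lie in finitely many planes containing the null covector $g(\dot\gamma_i,\cdot)$. The annihilator of $\dot\gamma_1$ and~$\dot\gamma_2$ is a spacelike plane, so it is not covered by these planes.
\end{itemize}

An \emph{amplitude} is a function with support in a fixed compact set and an asymptotic expansion $\sum_{j\ge0}q_j\lambda^{-j}$ in~$C^\infty$.

\begin{Step}\label{steposc}
Let $(\gamma,\zeta)$ be $K$-simple. Let~$S$ be a real function near~$x$ with $dS(x)=\zeta$ and negative definite Hessian. Then there is a real function~$\psi$ near~$\gamma$ such that every sufficiently small neighborhood~$W$ of~$\gamma$ has the following properties.
\begin{itemize}[leftmargin=2.5em]
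\item[\rm(i)] There is a smooth family $\gamma_y\in\Lambda_y$, defined for~$y$ near~$x$ and with $\gamma_x=\gamma$, of non-degenerate critical points of $\psi|_{\Lambda_y}$ with critical value~$S(y)$. The functions $\psi|_{\Lambda_y}$ with $y\in K$ have no other critical points in~$W$.
\item[\rm(ii)] For every amplitude~$q$ supported sufficiently close to~$x$, there is an amplitude~$a$ supported in~$W$ such that $Y(ae^{i\lambda\psi},0)-\lambda^{-1}q\,e^{i\lambda S}$ is negligible on~$K$.
\end{itemize}
\end{Step}
\begin{proof}
On every ray close to~$\gamma$, the function~$S$ has a unique critical point~$z$ near~$x$, and it is non-degenerate. This identifies a neighborhood of~$\gamma$ with an open subset of the circle bundle of null directions tangent to the level sets of~$S$. Let~$w$ be a fibre coordinate which vanishes at~$\gamma$. Then $(z,w)$ are coordinates on~$\cP$, and we put
\[ \psi=S(z)+w^2\:,\qquad\gamma_y=(y,0)\:. \]
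Since $dS(\dot\gamma)=0$ at~$z$, the differential of $S(z)$ is $J\mapsto dS(J(z))$. Hence $d\psi(\gamma)=\eta_\zeta$, and~$\gamma_y$ is a critical point of~$\psi|_{\Lambda_y}$ with value~$S(y)$.

For a ray in~$\Lambda_x$ with tangent~$k$ at~$x$, put $v=\zeta(k)$. Since~$\zeta$ is spacelike, $(v,w)$ are coordinates on~$\Lambda_x$ near~$\gamma$. Taylor expansion along the ray gives
\[ \psi=S(x)+\frac{v^2}{2\,|\Hess S(k,k)|}+w^2+O(v^3)\:. \]
So the critical point is non-degenerate, and by the implicit function theorem it is locally unique for~$y$ near~$x$. For $y\in K$ outside a neighborhood of~$x$, there is no critical point near~$\gamma$. Otherwise compactness would give a second vertex of~$\eta_\zeta$ in~$K$. This proves~(i).

For~(ii), take $a\sim\theta(w)\sum a_j(z)\lambda^{-j}$ with a cutoff~$\theta$ equal to one near zero. By stationary phase, up to a negligible function on~$K$,
\[ Y(ae^{i\lambda\psi},0)\sim\lambda^{-1}e^{i\lambda S}\sum_j\lambda^{-j}\Big(c\,a_j+\sum_{l<j}Q_{j-l}\,a_l\Big)\:, \]
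where~$c$ is smooth and nowhere zero and the~$Q_j$ are differential operators. We solve recursively for the~$a_j$, which does not enlarge supports, and sum asymptotically.
\end{proof}

We return to the two spacetimes. Fix $x\in\Omega$ and a compact neighborhood~$K\subset\Omega$ of~$x$, and let~$K'$ be as in Step~\ref{steptransfer}. Applying that step in the other direction to a compact neighborhood of~$K'$, we obtain a compact set~$K''$ with $K\subset K''\subset\Omega$ such that, for all test families,
\begin{equation}\label{back}
Y\text{ negligible on }K''\quad\Longrightarrow\quad Y'\text{ negligible at every point of }K'\:.
\end{equation}

\begin{Step}\label{stepsky}
There is a point $y\in K'$ with $\Lambda_x=\Lambda'_y$.
\end{Step}
\begin{proof}
Let $\gamma\in\Lambda_x$. We first show that every covector $\eta\ne0$ which annihilates $T_\gamma\Lambda_x$ has a vertex in~$K'$, with respect to the skies of~$M'$. Suppose not. Choose a real function~$\psi$ with $d\psi(\gamma)=\eta$ which vanishes on~$\Lambda_x$ near~$\gamma$. Choose $a\ge0$ with $a(\gamma)>0$ and small support. By non-stationary phase, $Y'(ae^{i\lambda\psi},0)$ is negligible on~$K'$. But $Y(ae^{i\lambda\psi},0)(x)$ is a positive constant, contradicting Step~\ref{steptransfer}.

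Now regard~$\Lambda_x$ as a Legendrian surface in~$\cP'$. By~$(*)$ and Step~\ref{stepfocal}, the annihilator of $T_\gamma\Lambda_x$ is covered by~$\R\vartheta$ and the annihilators of finitely many planes $T_\gamma\Lambda'_y$ with $y\in K'$. A real vector space is not a finite union of proper subspaces. So every $\gamma\in\Lambda_x$ has a totally focal point in~$K'$. By Step~\ref{stepfocal}, there is $y\in K'$ such that~$\Lambda_x$ and~$\Lambda'_y$ share a non-empty open subset. By~(a), this subset contains a $K''$-good ray~$\gamma_1$.

Let $\gamma_2\ne\gamma_1$ be any $K''$-good ray in~$\Lambda_x$, and suppose that $\gamma_2\notin\Lambda'_y$. Choose~$\zeta$ as in~(b). Apply Step~\ref{steposc} to both rays, with the same function~$S$ and the same~$q$, independent of~$\lambda$ and with $q(x)=1$. We obtain phases~$\psi_i$ and amplitudes~$a_i$, supported as close to~$\gamma_i$ as we wish, such that
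\[ Y\big(a_1e^{i\lambda\psi_1}-a_2e^{i\lambda\psi_2},0\big)\quad\text{is negligible on }K''\:. \]
By~\eqref{back}, the corresponding function~$Y'$ is negligible at~$y$. We can arrange that~$a_2$ vanishes on~$\Lambda'_y$ and that $\Lambda'_y=\Lambda_x$ on the support of~$a_1$. Then
\[ Y'(y)=m'\int_{\Lambda_x}a_1\,e^{i\lambda\psi_1}\,d\nu'_y\:. \]
The leading term of~$a_1$ is non-zero at~$\gamma_1$, because $q(x)\neq0$. By stationary phase, the integral is of exact order~$\lambda^{-1}$, a contradiction.

Hence~$\Lambda'_y$ contains a dense subset of~$\Lambda_x$, and thus all of~$\Lambda_x$. Both are embedded two-spheres, so they are equal.
\end{proof}

Since~$\Omega'$ is non-focusing, the point~$y$ is unique. We set $\phi(x):=y$. By symmetry, $\phi:\Omega\to\Omega'$ is a bijection. The statement in Theorem~\ref{thmmain} on common light rays follows from $\Lambda_x=\Lambda'_{\phi(x)}$.

\begin{Step}
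The map~$\phi$ is a diffeomorphism which preserves the time orientation, and $m'^2\phi^*g'=m^2g$.
\end{Step}
\begin{proof}
By Step~\ref{stepsky}, $\phi$ maps the interior of~$K$ into the compact set~$K'$. If $x_j\to x$, then every limit point of $\phi(x_j)$ has the sky~$\Lambda_x$. So~$\phi$ is continuous. Choose two distinct rays through~$x$ which depend smoothly on~$x$. In~$M'$ they meet at~$\phi(x)$ with linearly independent tangents, so~$\phi$ is smooth by the implicit function theorem. The same applies to~$\phi^{-1}$.

The map~$\phi$ sends light rays into light rays and is therefore conformal. If $x(\tau)$ is a curve and $\gamma_\tau\in\Lambda_{x(\tau)}$, then $g(\dot\gamma_\tau,\dot x)=\vartheta(\partial_\tau\gamma_\tau)=g'(\dot\gamma_\tau',d\phi\,\dot x)$. So~$\phi$ preserves the time orientation.

It remains to determine the conformal factor at~$x$. Choose a $K''$-simple pair $(\gamma,\zeta)$, and~$S$ and~$\psi$ as in Step~\ref{steposc}. Let~$b$ be independent of~$\lambda$ and supported close to~$\gamma$, with $b(\gamma)\in\R^2$ arbitrary. By~\eqref{Ydef} and stationary phase, $Y(0,\lambda^{-1}be^{i\lambda\psi})$ has the form $\lambda^{-1}qe^{i\lambda S}$, up to a negligible function on~$K''$. Step~\ref{steposc} gives an amplitude~$a$ for which
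\[ Y\big(ae^{i\lambda\psi},\lambda^{-1}be^{i\lambda\psi}\big)\quad\text{is negligible on }K''\:. \]
By~\eqref{back}, the corresponding function~$Y'$ is negligible at~$\phi(x)$.

The two spacetimes have the same skies. So the stationary phase expansion of~$Y'$ has the same critical points, and its phase is $S\circ\phi^{-1}$. Let $\zeta'=\zeta\circ d\phi^{-1}$, and let~$a_0$ be the leading term of~$a$. The coefficients of~$\lambda^{-1}$ in $Y(x)$ and in $Y'(\phi(x))$ must vanish, which means that
\[ m\,a_0(\gamma)=i\sum_\alpha b_\alpha(\gamma)\,\zeta(e_\alpha)\:,\qquad m'a_0(\gamma)=i\sum_\alpha b_\alpha(\gamma)\,\zeta'(e'_\alpha)\:. \]
Since $b(\gamma)$ is arbitrary, $\zeta(e_\alpha)/m=\zeta'(e'_\alpha)/m'$. As $\zeta(\dot\gamma)=0$, we have $g^{-1}(\zeta,\zeta)=-\sum_\alpha\zeta(e_\alpha)^2$, and similarly for~$\zeta'$. Hence
\[ m^{-2}\,g^{-1}(\zeta,\zeta)=m'^{-2}\,g'^{-1}(\zeta',\zeta')\ne0\:. \]
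This fixes the conformal factor and proves Theorem~\ref{thmmain}.
\end{proof}

\section{Construction of the Example with Perfect Focusing}\label{appexample}
We prove Theorem~\ref{thmexample}. After the substitution $u=R^{-3/2}\psi$, the Dirac equation reads
\[ i\partial_t\psi=\big(\sigma^1\otimes D_{S^3}+R(t)\,\sigma^3\big)\psi\:, \]
where the~$\sigma^j$ are the Pauli matrices and $\slashed n=\sigma^3$. The Dirac operator~$D_{S^3}$ of the unit sphere has the eigenvalues $\pm\lambda_n$, where $\lambda_n=n+\frac32$ and $n\ge0$. We put $\omega_n=\sqrt{\lambda_n^2+1}$.

For an eigenvalue~$\lambda$, let~$\psi(t)\in\C^2$ be the normalized solution which has negative energy for $t\ge0$. Its Bloch vector $s_j(t,\lambda)=\psi^\dagger\sigma^j\psi$ satisfies
\begin{equation}\label{bloch}
\dot{\mathbf s}=2\,(\lambda,0,R)\times\mathbf s\:,\qquad\mathbf s=-\frac{(\lambda,0,1)}{\sqrt{\lambda^2+1}}\quad\text{for }t\ge0\:.
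\end{equation}
The component~$s_3$ is even in~$\lambda$. For $h\in C_0^\infty(\R,\C)$, the operator $A_{-h/R}$ acts on the modes with eigenvalue~$\pm\lambda_n$ as multiplication by $\int h(t)\,s_3(t,\lambda_n)\,dt$.

\begin{Step}
Put $z_n=\omega_n-\lambda_n$. It suffices to find~$R$ and $h\in C_0^\infty((-\infty,0),\C)$ with
\begin{equation}\label{moment}
\int h(t)\,s_3(t,\lambda_n)\,dt=\beta_n:=\sin(2\pi z_n)+i\sin(\pi z_n)\qquad\text{for all }n\ge0\:.
\end{equation}
\end{Step}
\begin{proof}
Choose~$T$ with $\supp h\subset(-T,0)$, and let $\Omega=(-T,7)\times S^3$. The real and imaginary parts of~$h$ show that the multipliers $\sin(2\pi z_n)$ and $\sin(\pi z_n)$ belong to~$\A_\Omega$. Hence the unitary multiplier
\[ V=e^{2\pi iz_n}=1+i\sin(2\pi z_n)-2\sin^2(\pi z_n) \]
lies in $1+\A_\Omega$. In the static region, the evolution over the time~$2\pi$ acts on~$\scH$ as $e^{2\pi i\omega_n}=-V$. So if~$f$ is supported in $(0,7)\times S^3$, then its translate by~$2\pi l$ into the future gives the operator $(V^*)^lA_fV^l\in\A_\Omega$. Since $7>2\pi$, a partition of unity finishes the proof.
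\end{proof}

\begin{Step}
As $\lambda\to\infty$, uniformly on compact time intervals,
\begin{equation}\label{adiabatic}
s_3\sim\sum_{j\ge0}c_j(t)\,\lambda^{-2j-1}\:,\qquad c_j=-\big(-\tfrac14\big)^jR^{(2j)}+\tilde c_j\:.
\end{equation}
Here $\tilde c_0=0$. For $j\ge1$, $\tilde c_j$ is a polynomial in~$R$ and its derivatives in which each monomial contains at most $2j-2$ derivatives in total.
\end{Step}
\begin{proof}
The equations
\[ s_2=\frac{\dot s_3}{2\lambda}\:,\qquad s_3=\frac{Rs_1}\lambda-\frac{\ddot s_3}{4\lambda^2}\:,\qquad s_1=-\sqrt{1-s_2^2-s_3^2} \]
determine a unique formal power series in~$1/\lambda$, which solves~\eqref{bloch}. By induction, $s_3$ contains only odd powers, and~$c_j$ is homogeneous of weight $2j+1$ if~$R$ and~$\partial_t$ have weight one. Its linear part is the stated one, and all other monomials have at least three factors. This gives the bound on the number of derivatives. Truncations of the series satisfy the equation and the initial condition up to arbitrarily high powers of~$1/\lambda$. Since the flow of~\eqref{bloch} is orthogonal, Duhamel's formula gives~\eqref{adiabatic}.
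\end{proof}

\begin{Step}\label{stepformal}
For every $\epsilon>0$ there are functions~$R$ and~$h^{(1)}$ on $[-1,0]$, with $R-1$ and~$h^{(1)}$ in $C_0^\infty((-1,0))$ and $|R-1|\le\epsilon$, such that the errors
\[ \Delta_n:=\beta_n-\int h^{(1)}(t)\,s_3(t,\lambda_n)\,dt \]
decrease rapidly.
\end{Step}
\begin{proof}
The sequence~$z_n$, and hence also~$\beta_n$, has an expansion in odd powers of~$1/\lambda_n$. Write $\beta_n\sim\sum d_j\lambda_n^{-2j-1}$. We must achieve $\int h^{(1)}c_j=d_j$ for all~$j$.

Choose disjoint open intervals $I_0,I_1,\ldots\subset[-\frac34,-\frac14]$. We construct real functions $\nu_j\in C_0^\infty(I_j)$ and $h_j\in C_0^\infty(I_0\cup\dots\cup I_j)$ such that, with $R=1+\nu_j$ on~$I_j$,
\[ \int h_j\,c_i=\delta_{ij}\qquad\text{for }i\le j\:. \]
Start with $\nu_0=0$ and $\int h_0=-1$. For $j\ge1$, fix a real function $0\ne\theta_j\in C_0^\infty(I_j)$ and put
\[ \nu_j=N^{-j}\,\theta_j(t)\cos(Nt)\:. \]
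On~$I_j$, a monomial with~$p$ derivatives in total is $O(1+N^{p-j})$. Therefore, as $N\to\infty$,
\[ \int\nu_jc_i\to0\quad(i<j)\:,\qquad\int\nu_jc_j\to-\frac12\,4^{-j}\int\theta_j^2\ne0\:. \]
The matrix $(\int h_lc_i)_{l,i<j}$ is triangular, invertible and independent of~$N$. So we can make~$\nu_j$ orthogonal to $c_0,\dots,c_{j-1}$ by subtracting a combination of $h_0,\dots,h_{j-1}$ whose coefficients tend to zero. Normalizing the result gives~$h_j$. Both~$\nu_j$ and~$h_j$ tend to zero in~$C^{j-1}$.

The number $\alpha_j:=d_j-\sum_{l<j}\alpha_l\int h_lc_j$ does not depend on~$N$. We choose~$N$ so large that
\[ \|\nu_j\|_{C^{j-1}}+|\alpha_j|\,\|h_j\|_{C^{j-1}}\le2^{-j}\epsilon\:. \]
Then $R=1+\sum\nu_j$ and $h^{(1)}=\sum\alpha_jh_j$ converge in~$C^\infty$, and $\int h^{(1)}c_j=d_j$ for all~$j$.
\end{proof}

The errors~$\Delta_n$ do not depend on the values of~$R$ for $t<-1$. We use this freedom to give every mode an oscillating component which is much larger than its error.

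\begin{Step}
If~$\epsilon$ is small enough, then~$R$ can be extended smoothly, with $R=1$ for $t\le-2$, such that the numbers $g_n:=s_2(-2,\lambda_n)$ are non-zero and $\Delta_n/g_n$ decreases rapidly.
\end{Step}
\begin{proof}
Fix $0\ne\theta\in C_0^\infty((-2,-1))$ with $0\le\theta\le1$. The required smallness of~$\epsilon$ will depend only on~$\theta$. Let~$\delta_n$ be the constant multiple of $|\Delta_n|^{1/2}+2^{-n}$ with $\sum\delta_n=\epsilon$. Both~$\delta_n$ and $\Delta_n/\delta_n$ decrease rapidly. For any sequence $X_n\in[-1,1]$, the function
\[ R(t)=1+\theta(t)\sum_nX_n\,\delta_n\cos\big(2\omega_n(t+2)\big)\qquad(t\le-1) \]
is smooth.

Let $\mathsf O_n(t,t')$ be the flow of~\eqref{bloch} for $\lambda=\lambda_n$, and let~$\mathbf e_j$ be the standard basis of~$\R^3$. Then
\[ \frac{\partial g_n}{\partial X_n}=-2\delta_n\int\theta(t)\cos\big(2\omega_n(t+2)\big)\;\mathbf e_2\cdot\mathsf O_n(-2,t)\big(\mathbf e_3\times\mathbf s(t)\big)\,dt\:. \]
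For $R=1$ we would have $\mathbf e_3\times\mathbf s=-(\lambda_n/\omega_n)\,\mathbf e_2$ and $\mathbf e_2\cdot\mathsf O_n(-2,t)\,\mathbf e_2=\cos(2\omega_n(t+2))$. By Duhamel's formula, the true flow and the true vector~$\mathbf s$ differ from those for $R=1$ by at most $2\|R-1\|_{L^1}\le4\epsilon$. Thus, uniformly in~$n$ and~$X$,
\[ \frac{\partial g_n}{\partial X_n}=2\delta_n\Big(\frac{\lambda_n}{\omega_n}\int\theta(t)\cos^2\big(2\omega_n(t+2)\big)\,dt+O(\epsilon)\Big)\:. \]
The first term in the bracket is positive for each~$n$ and has a positive limit. So for small~$\epsilon$ we have $\partial g_n/\partial X_n\ge c\,\delta_n$ with a constant $c>0$.

Now choose the~$X_n$ independently and uniformly at random. Conditioning on the other variables, the event $|g_n|\le c\,\delta_n(n+2)^{-2}$ has probability at most $(n+2)^{-2}$. These probabilities sum to less than one. Hence for some choice of~$X$ we have $|g_n|>c\,\delta_n(n+2)^{-2}$ for all~$n$.
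\end{proof}

\begin{Step}
There is $h^{(2)}\in C_0^\infty((-\infty,-2))$ with $\int h^{(2)}(t)\,s_3(t,\lambda_n)\,dt=\Delta_n$ for all~$n$.
\end{Step}
\begin{proof}
For $t\le-2$, the vector~$\mathbf s$ precesses about $(\lambda_n,0,1)$ with angular frequency~$2\omega_n$. So~$s_2$ oscillates about zero with amplitude at least~$|g_n|$. Since $\dot s_3=2\lambda_ns_2$,
\[ s_3(t,\lambda_n)=\mathrm{const}_n+r_ne^{2i\omega_nt}+\overline{r_n}\,e^{-2i\omega_nt}\:,\qquad|r_n|\ge\frac{\lambda_n}{2\omega_n}\,|g_n|\:. \]
The frequencies $0$ and $\pm2\omega_n$ are uniformly separated. By Ingham's inequality~\cite{In}, the corresponding exponentials form a Riesz sequence in $L^2(I)$ for a sufficiently long bounded interval $I\subset(-\infty,-4)$. Hence there is a bounded sequence $\varphi_n\in L^2(I)$ such that $\int\varphi_ne^{i\mu t}dt$ is one for $\mu=2\omega_n$ and zero for all the other frequencies.

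Convolve~$\varphi_n$ with $e^{-2i\omega_nt}\theta_0(t)$, where $\theta_0\in C_0^\infty((-1,1))$ has integral one. The resulting smooth functions~$\tilde\varphi_n$ have the same moments and a common compact support. Each of their derivatives is polynomially bounded in~$n$. Since $\Delta_n/r_n$ decreases rapidly, the series $h^{(2)}=\sum_n(\Delta_n/r_n)\,\tilde\varphi_n$ converges in~$C_0^\infty$ and has the required moments.
\end{proof}

The function $h=h^{(1)}+h^{(2)}$ satisfies~\eqref{moment}, and Theorem~\ref{thmexample} follows.

\end{document}
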